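# A short proof of the characterization of NIP henselian valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Anscombe and Jahnke that characterizes NIP henselian valued fields. The main new observation is that, for any $\aleph_1$-saturated valued field $K$, the finite-dimensional $K$-subspaces of an ultrapower $K^{\mathbb N}/\mathcal U$ have orthogonal bases. All cases of NIP transfer then follow from one back-and-forth argument and the pigeonhole principle. We quote no theorem from the model theory of fields or valued fields.

## 1. Introduction

We view a valued field $(K,v)$ as a structure with three sorts: the field, the residue field $Kv$, and the value group $vK$ together with $\infty$. The residue map $\operatorname{res}$ is extended by $0$ outside the valuation ring.

Call a field a **$p'$-field** if it has no finite separable extension of degree divisible by $p$. A valued field is *Kaplansky* if its residue characteristic is $0$, or if it is $p>0$, the group $vK$ is $p$-divisible, and $Kv$ is a perfect $p'$-field. A henselian field is *(separably) defectless* if $[L:K]=(vL:vK)[Lv:Kv]$ for every finite (separable) extension $L/K$.

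In mixed characteristic $(0,p)$, the valuation is *finitely ramified* if the interval $[0,v(p)]$ is finite. Let $v_0$ and $v_p$ be the coarsenings of $v$ given by the convex subgroups
$$\Delta_0=\{\gamma:|\gamma|\le n\,v(p)\text{ for some }n\},\qquad \Delta_p=\{\gamma:n|\gamma|\le v(p)\text{ for all }n\}.$$
We write $\bar v$ for the valuations that $v$ induces on $Kv_0$ and $Kv_p$.

**Theorem 1** (Anscombe–Jahnke [AJ, Theorem 5.1]). *A henselian valued field $(K,v)$ is NIP if and only if $Kv$ is NIP and one of the following holds.*

- **(a)** *$(K,v)$ has equal characteristic, and is trivially valued or separably defectless Kaplansky.*
- **(b)** *$(K,v)$ has mixed characteristic $(0,p)$, $(K,v_p)$ is finitely ramified, and $(Kv_p,\bar v)$ is trivially valued or separably defectless Kaplansky.*
- **(c)** *$(K,v)$ has mixed characteristic $(0,p)$, and $(Kv_0,\bar v)$ is defectless Kaplansky.*

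### Previous proofs

Special cases are due to Delon [De], Bélair [Bé] and Jahnke–Simon [JS].

Sufficiency is proved in [AJ] with the Jahnke–Simon criterion, which builds on [CHi]. That criterion requires stable embeddedness of the residue field and value group, and control of immediate types. It is verified class by class, using several Ax–Kochen–Ershov theorems and the model theory of Cohen rings. The classes are then combined by a composition theorem. Necessity uses the Kaplan–Scanlon–Wagner theorem [KSW], Shelah's expansion theorem, and lemmas showing that defectlessness is first-order and compatible with composition.

The later treatments we know keep this architecture.

- Boissonneau [B1] removed Shelah's theorem from the proof of necessity by lifting Artin–Schreier equations, and extended Theorem 1 to NIP$_n$ in [B2].
- Anscombe, Dittmann and Jahnke [ADJ] proved stable embeddedness for finitely ramified fields.
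- Soto Moreno [S2] found gaps in the proofs of [AJ, Proposition 4.1] and [JS, Lemma 3.2]. He repaired them using $\lambda$-functions and a generalized form of the criterion.

### What is new

The new contribution is the proof. Sufficiency comes from one statement, which we prove with no separate treatment of ramification indices or imperfect residue fields.

**Theorem 2.** *Let $(K,v)$ be henselian, with at most countably many extra predicates on $Kv$. Assume one of the following.*

- **(R)** *The residue characteristic is $0$, or $(K,v)$ has mixed characteristic and is finitely ramified.*
- **(P)** *The residue characteristic is $p>0$, $v$ is nontrivial, and $K$ is a $p'$-field.*

*If $Kv$ with its predicates is NIP, then so is the whole structure.*

The key is Lemma 5, an application of Cramer's rule that needs no algebraic hypothesis on the valued field. With it we need no transfer criterion, stable embeddedness, Cohen rings or composition theorem. The one Ax–Kochen–Ershov statement we use, Proposition 9, is proved in full.

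For necessity, we descend the $p'$-property instead of defectlessness, which removes the lemmas on defect. We also give a short direct proof of the Kaplan–Scanlon–Wagner theorem.

Several ideas are borrowed.

- Proving NIP by counting coheirs is Poizat's method, used in [De].
- Orthogonal bases and their use for composita are familiar over *maximal* fields [Ba, HHM]. See [HH] for a separable version.
- Proposition 9 is close to known embedding lemmas [KP, ADJ, S1]. Its proof uses Schur–Zassenhaus as in [KPR], and averages conjugates as in [Ax].
- Section 3 uses the lifting idea of [B1] and the saturation arguments of [AJ]. Bays's appendix to [CHe] gives a different explicit treatment of [KSW].

### Facts used

Languages are countable, *saturated* means $\aleph_1$-saturated, and $\mathfrak c=2^{\aleph_0}$. A saturated structure realizes all types in countably many variables over countable sets. Ultrafilters are nonprincipal and on $\mathbb N$. There are $2^{\mathfrak c}$ of them, and their ultrapowers are saturated.

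We use basic valuation theory [EP]: Hensel's lemma, henselizations, Gauss extensions, and the fact that a composite valuation is henselian exactly when both components are. Beyond this and basic model theory, we use the following.

**(F1)** Let $L/K$ be finite, with $K$ henselian. The defect $[L:K]/\big((vL:vK)[Lv:Kv]\big)$ is $1$ in residue characteristic $0$, and a power of $p$ in residue characteristic $p$. In the latter case, if $L/K$ is Galois, its ramification group is a normal $p$-subgroup whose fixed field has defect $1$ over $K$ [EP, §§3.3, 5.3]. A spherically complete real-valued field is defectless [BGR, §3.6].

**(F2)** In characteristic $p$, an extension $L/E$ is separable if and only if some (equivalently, every) $p$-basis $C$ of $E$ stays $p$-independent in $L$. If $L/E$ is separable and finitely generated, and $C\sqcup t$ is a $p$-basis of $L$, then $t$ is a separating transcendence basis [Ma, §26].

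**(F3)** (Schur–Zassenhaus.) A normal Sylow subgroup of a finite group has a complement, and any two complements are conjugate.

**(F4)** If $M$ is NIP and $A\subseteq M$ is countable, then at most $\mathfrak c$ types over $M$ in countably many variables are finitely satisfiable in $A$. Indeed, each extends to a global $A$-invariant type, which is determined by the type over $A$ of its Morley sequence [Si, §2.2].

**(F5)** Ordered abelian groups are NIP [GS]. Theorem 1 for $\mathbb C((\Gamma))$ implies this fact, and the earlier proofs also cite it.

## 2. The Galois form of the algebraic condition

Write $K^{\mathrm{perf}}$ for the perfect hull of $K$, which is $K$ itself in characteristic $0$.

**Lemma 3.** *Let $(K,v)$ be henselian and nontrivially valued, with residue characteristic $p>0$. It is separably defectless Kaplansky if and only if $K$ is a $p'$-field. In that case $K$ is dense in $K^{\mathrm{perf}}$, so $K^{\mathrm{perf}}/K$ is immediate.*

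*Proof.* Over a Kaplansky field, all ramification indices and residue degrees are prime to $p$. This gives the forward implication.

Conversely, let $K$ be a $p'$-field. It is separably defectless by (F1). Monic lifts of irreducible separable polynomials over $Kv$ are irreducible and separable, so $Kv$ is a $p'$-field. It remains to show that the $p$-th powers are dense in $K$. This makes $vK$ $p$-divisible and $Kv$ perfect, and by iteration gives the last assertion.

Let $a\in K^\times$. In characteristic $0$, the polynomial $X^p-a$ is reducible, so it has a root. In characteristic $p$, the rescaled Artin–Schreier polynomial $X^p-d^{p-1}X-a$ has a root $x\in K$ for each $d\ne0$. If $p\,v(d)>v(a)$, then $v(x)<v(d)$, and hence $p\,v(x)=v(a)$. So $v(x^p-a)=(p-1)v(d)+v(a)/p$, which can be made arbitrarily large. ∎

We will twice use that a relatively algebraically closed subfield of a $p'$-field is a $p'$-field. This holds because its irreducible polynomials stay irreducible.

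## 3. Necessity

**Lemma 4.** *Let $K$ be NIP as a pure field, and let $w$ be a henselian valuation on $K$ whose residue field $k$ has characteristic $p>0$.*

1. *If $k$ is infinite, it is a $p'$-field.*
2. *If $\operatorname{char}K=0$ and $w$ is not finitely ramified, then $k$ is a perfect $p'$-field.*

*Proof.* (1) Suppose not. By Cauchy's theorem, some finite separable extension of $k$ has a cyclic extension of degree $p$. Finite separable extensions of $k$ lift to finite extensions of $K$, which are again NIP and henselian. So we may assume that $k$ has an Artin–Schreier extension $k(\theta)$, with Galois group generated by $\sigma:\theta\mapsto\theta+1$.

For a finite additive subgroup $H\subseteq k$, the polynomial $P_H(X)=\prod_{h\in H}(X-h)$ is additive with kernel $H$. Let $V\subseteq k$ be an $\mathbb F_p$-subspace with basis $u_0,\dots,u_n$. For $u\in V$, the element $t_u=P_V(u\theta)$ is fixed by $\sigma$, so it lies in $k$.

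For a hyperplane $H\subset V$, put $Q_H=P_{P_H(V)}$, which has degree $p$. Comparing degrees and roots gives $P_V=Q_H\circ P_H$. Thus $Q_H(Y)-t_u$ has the $p$ distinct roots
$$P_H(u\theta)+c,\qquad c\in P_H(V)\subseteq k.$$
The automorphism $\sigma$ adds $P_H(u)$ to each of them. So $Q_H(Y)-t_u$ has a root in $k$ if and only if $u\in H$.

Lift $t_u$ to $\tilde t_u$, and lift $Q_H$ to a monic $\tilde Q_H$ over the valuation ring. By Hensel's lemma and integral closedness,
$$K\models\exists y\ \tilde Q_H(y)=\tilde t_u\iff u\in H.$$
Every subset of $\{u_1,\dots,u_n\}$ is cut out by a hyperplane, and $n$ is arbitrary. So the formula $\exists y\,(y^p+z_{p-1}y^{p-1}+\dots+z_0=x)$ has the independence property, a contradiction.

(2) Passing to an elementary extension, we may assume that $(K,w)$ is saturated. The least gap $\gamma$ between $n+1$ points of the infinite interval $[0,w(p)]$ satisfies $0<n\gamma\le w(p)$. Hence $\Delta_p\ne0$ by saturation, so $Kw_p$ is nontrivially valued by $\bar w$ and is infinite. Apply (1) to $w_p$, and then Lemma 3 to $(Kw_p,\bar w)$. ∎

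**Proof of necessity in Theorem 1.** Let $(K,v)$ be henselian and NIP. Then $Kv$ is NIP. In residue characteristic $0$, (a) is automatic. If $\operatorname{char}K=p$ and $v$ is nontrivial, then Lemma 4(1) for the trivial valuation and Lemma 3 give (a).

In mixed characteristic, Lemma 4(1) for $v_p$ and Lemma 3 show that $(Kv_p,\bar v)$ is trivially valued or separably defectless Kaplansky. If $v_p$ is finitely ramified, (b) holds. Assume it is not.

Take a saturated $(K^*,v^*)\succeq(K,v)$. Then $v_0^*$ and $v_p^*$ extend $v_0$ and $v_p$. Let $u$ be the valuation induced by $v_p^*$ on $L=K^*v_0^*$. It has three properties.

- Its residue field $K^*v_p^*$ is a perfect $p'$-field, by Lemma 4(2).
- Its value group $\Delta_0^*/\Delta_p^*$ is archimedean and not discrete, so it is a dense subgroup of $\mathbb R$. By saturation it is all of $\mathbb R$.
- It is spherically complete. Indeed, consider nested closed balls with centres $a_n$ and radii $r_0<r_1<\cdots$. Lift these to $\tilde a_n\in K^*$ and $\tilde r_n\in\Delta_0^*$. The conditions $v^*(z-\tilde a_{n+1})\ge\tilde r_n$ are finitely satisfiable, and the residue of a solution lies in every ball.

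By (F1) and Lemma 3, $L$ is a $p'$-field.

Finally, $Kv_0$ is relatively algebraically closed in $L$. To see this, let $\alpha\in L$ be algebraic over $Kv_0$, and lift its minimal polynomial to a monic polynomial over $K$. Since $\operatorname{char}L=0$, Hensel's lemma gives a root in $K^*$ with residue $\alpha$. That root lies in $K$, because $K\preceq K^*$.

So $Kv_0$ is a $p'$-field of characteristic $0$, and Lemma 3 gives (c). ∎

## 4. Orthogonal bases in ultrapowers

In this section $K$ is any saturated valued field, and $K^*=K^{\mathcal U}$ is an ultrapower. Nonzero elements $e_j$ are **orthogonal** over a subfield if
$$v\Big(\sum c_je_j\Big)=\min_j v(c_je_j)$$
for all finite sums with coefficients in that subfield. Orthogonal elements are linearly independent.

**Lemma 5.** *Let $e=(e_1,\dots,e_n)$ in $K^*$ be orthogonal over $K$, and let $x\in K^*$. Then $v(x-c\cdot e)$ attains a maximum as $c$ ranges over $K^n$.*

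*Proof.* Represent $x$ and $e$ by sequences $x(i)$ and $e(i)$. Their entries lie in a countable subfield $S\subseteq K$.

Fix $j$. Let $\mathcal B_j$ be the family of balls $B(c_j,\rho)=\{z\in K:v(z-c_j)>\rho\}$, where $c\in K^n$ and $\rho\in vK$ satisfy
$$v(x-c\cdot e)>\rho+v(e_j).\tag{1}$$
If $(c,\rho)$ and $(c',\rho')$ both satisfy (1), orthogonality gives $v(c_j-c_j')>\min(\rho,\rho')$. So $\mathcal B_j$ is a chain.

*Every ball in $\mathcal B_j$ meets $S$.* Given (1), the set
$$I=\{i: v(x(i)-c\cdot e(i))>\rho+v(e_j(i))\}$$
belongs to $\mathcal U$. Say that a determinant *has no cancellation* if it is nonzero and its value is the least value of a term in its Leibniz expansion.

Choose $i_1,\dots,i_n\in I$ successively so that, for each $m$, the $m\times m$ minors of the matrix with rows $e(i_1),\dots,e(i_m)$ have no cancellation. This is possible because a minor with last row $e(i)$ has the form $\sum_l\pm M_le_l(i)$, where the $M_l\in K^\times$ are minors from the previous stage. By orthogonality and Łoś's theorem, its value is $\min_l v(M_le_l(i))<\infty$ for $\mathcal U$-almost all $i$.

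Let $A$ be the resulting $n\times n$ matrix, and let $s\in S^n$ solve $As=(x(i_m))_m$. Then
$$A(s-c)=\big(x(i_m)-c\cdot e(i_m)\big)_m.$$
Substituting this column for the $j$-th column of $A$ raises the value of every Leibniz term by more than $\rho$. Since $\det A$ has no cancellation, Cramer's rule gives $v(s_j-c_j)>\rho$, as required.

*Some $b_j\in K$ lies in every ball of $\mathcal B_j$.* If no element of $S$ does, choose for each $s\in S$ a ball $B_s\in\mathcal B_j$ omitting $s$. Every ball of the chain contains some $s\in S$, and hence contains $B_s$. The countably many $B_s$ have a common point by saturation.

*The tuple $b=(b_1,\dots,b_n)$ gives the maximum.* Suppose that $v(x-c\cdot e)>v(x-b\cdot e)$. Then
$$v(x-b\cdot e)=v((c-b)\cdot e)=\rho+v(e_j)$$
for some $j$, where $\rho=v(c_j-b_j)$. So $B(c_j,\rho)$ belongs to $\mathcal B_j$ and omits $b_j$, a contradiction. ∎

Call a subfield $E$ of a valued field $\Omega$ **admissible** if $\Omega/E$ and $\Omega v/Ev$ are separable and $v\Omega/vE$ is torsion-free. Elementary substructures are admissible, and admissibility is transitive.

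**Lemma 6.** *Let $(N,K_0)$ be a countable elementary substructure of the pair $(K^*,K)$, that is, of $K^*$ with a predicate for $K$.*

1. *$N$ has an orthogonal basis over $K_0$, and every such basis is orthogonal over $K$.*
2. *The compositum $KN$ has value group $vK+vN$ and residue field $Kv\cdot Nv$.*
3. *$KN$ is admissible in $K^*$.*

*Proof.* (1) Orthogonality of an $n$-tuple over the predicate is first-order in the pair. So is Lemma 5 for each $n$, and it therefore holds for $N/K_0$.

Suppose $e_1,\dots,e_n\in N$ are orthogonal over $K_0$ and $x\in N$ is outside their span. Choose $e_{n+1}=x-b\cdot e$ of maximal value, with $b\in K_0^n$. Maximality gives $v(e_{n+1}+y)=\min(v(e_{n+1}),v(y))$ for all $y$ in that span. So $e_1,\dots,e_{n+1}$ are orthogonal. Repeat along an enumeration of $N$.

(2) Let $(e_j)$ be such a basis. Every element of $KN$ is a quotient of two sums $\sum c_je_j$ with $c_j\in K$. This gives the value group.

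For a quotient of value $0$, divide both sums by a term of least value in the denominator. Each term now has nonnegative value and has the form $cy$, with $c\in K$ and $y\in N$. If $v(cy)=0$, elementarity gives $c_0\in K_0$ with $v(c_0y)=0$. Then $\operatorname{res}(cy)=\operatorname{res}(c/c_0)\operatorname{res}(c_0y)$ lies in $Kv\cdot Nv$.

(3) Suppose $n\varepsilon=\gamma+\delta$, with $n\ge1$, $\varepsilon\in vK^*$, $\gamma\in vK$ and $\delta\in vN$. Elementarity gives $n\varepsilon_0=\gamma_0+\delta$ with $\varepsilon_0\in vN$ and $\gamma_0\in vK_0$. Then $n(\varepsilon-\varepsilon_0)\in vK$, so $\varepsilon-\varepsilon_0\in vK$ because $K\preceq K^*$. Thus $vK^*/v(KN)$ is torsion-free.

In characteristic $p$, let $C$ be a $p$-basis of $K$. Choose $B\subseteq N$ maximal such that $C\sqcup B$ is $p$-independent in $K^*$. Each $y\in N$ lies in the ring $(K^*)^p[K,B]$. This is witnessed by an existential formula of the pair with parameters in $B$, so $y\in N^p[K_0,B]$. Hence $C\sqcup B$ is a $p$-basis of $KN$, and $K^*/KN$ is separable by (F2).

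The same argument for the pairs $(Nv,K_0v)\preceq(K^*v,Kv)$ shows that $K^*v$ is separable over $Kv\cdot Nv$. ∎

## 5. Elementary maps

In this section, embeddings are embeddings of valued fields.

**Lemma 7.** *Let $E$ be a countable valued field, $l/Ev$ a countable separable extension, and $G\supseteq vE$ a countable ordered abelian group with $G/vE$ torsion-free. There is a countable extension $E^+/E$, with residue field $l$ and value group $G$, that has the following property.*

*Let $f$ embed $E$ in a saturated henselian field $\Omega$. Given embeddings $l\to\Omega v$ and $G\to v\Omega$ extending those induced by $f$, some extension of $f$ to $E^+$ induces them.*

*Proof.* First suppose that both extensions are finitely generated. Write $l=Ev(t,\theta)$, with $t$ a separating transcendence basis, and $G=vE\oplus\bigoplus_j\mathbb Z\gamma_j$. Any lifts $T$ of $t$ and $X$ of $\gamma$ generate a rational function field with the Gauss valuation
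$$v\Big(\sum c_{\mu\nu}T^\mu X^\nu\Big)=\min\big(v(c_{\mu\nu})+\nu\cdot\gamma\big).$$
It has residue field $Ev(t)$ and value group $G$. Adjoin a root of a monic lift of the minimal polynomial of $\theta$. The valuation extends uniquely, with residue field $l$ and value group $G$. Let $E^+$ be the henselization. By Hensel's lemma it has the stated property for *every* henselian $\Omega$, saturated or not.

In general, write $l$ and $G$ as increasing unions of finitely generated extensions $l_n$ and $G_n$. The first case gives fields $E_n^+$, and $E$-embeddings $E_n^+\to E_{n+1}^+$ inducing the inclusions. Let $E^+$ be the union. Each $E_n^+$ embeds in $\Omega$ as required, so $E^+$ does by saturation. ∎

**Lemma 8.** *Let $D$ be perfect and henselian, with residue characteristic $p$, and let $D(\alpha)/D$ be finite and immediate. Then the minimal polynomial of $\alpha$ has a root in every $p'$-field $M\supseteq D$.*

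*Proof.* Let $L\ni\alpha$ be the splitting field over $D$, taken in an algebraic closure of $M$. Let $G=\operatorname{Gal}(L/D)$, let $R$ be the ramification group, and let $S$ be the stabilizer of $\alpha$. The fixed field of $RS$ is immediate over $D$, and has defect $1$ by (F1). So $RS=G$.

The subgroup $H=\operatorname{Gal}(LM/M)$ of $G$ has order prime to $p$. Put $T=S\cap RH$. Then $RT=RH$, so $T/(T\cap R)\cong H$. By (F3), $T$ has a subgroup $H'$ of order $|H|$. Both $H$ and $H'$ are complements of $R$ in $RH$, so they are conjugate. Since $H'$ fixes $\alpha$, the group $H$ fixes a conjugate of $\alpha$. That conjugate lies in $M$. ∎

Now let $\Omega\equiv\Omega'$ be saturated henselian valued fields satisfying (R) or (P), possibly with extra predicates on the residue field. Call an embedding of a subfield of $\Omega$ into $\Omega'$ **good** if it induces partial elementary maps from $\Omega v$ to $\Omega'v$ (with the predicates) and from $v\Omega$ to $v\Omega'$.

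**Proposition 9.** *Every good isomorphism $f:E\to E'$ between admissible subfields of $\Omega$ and $\Omega'$ is a partial elementary map.*

*Proof.* By restricting to countable elementary substructures of $E$, we may assume that $E$ is countable. We show that the good isomorphisms between countable admissible subfields form a back-and-forth system. The situation is symmetric, and the other sorts are images of the field sort. So it suffices to extend $f$, within this system, to a given element of $\Omega$.

**Step 1: reduction to an immediate extension.** Put $E_0=E$ and $f_0=f$. Suppose that $f_n$ is a good embedding of a countable field $E_n$, that $\Omega v/E_nv$ is separable, and that $v\Omega/vE_n$ is torsion-free. Choose a countable $F_n\preceq\Omega$ containing $E_n$, the given element, and all earlier $F_m$. By saturation, the maps induced by $f_n$ extend to partial elementary maps on $F_nv$ and $vF_n$.

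Apply Lemma 7 to both the inclusion $E_n\subseteq\Omega$ and $f_n$. We obtain a countable field $E_{n+1}$, with $E_n\subseteq E_{n+1}\subseteq\Omega$, and a good extension $f_{n+1}$ of $f_n$ to it, such that
$$E_{n+1}v=F_nv,\qquad vE_{n+1}=vF_n.$$
Since $F_n\preceq\Omega$, the construction continues. The union $F=\bigcup F_n$ is an elementary substructure of $\Omega$, and it is immediate over $\bigcup E_n$.

**Step 2: extension to perfect hulls.** Put $M=(\Omega')^{\mathrm{perf}}$. In case (P), both $M$ and $F^{\mathrm{perf}}$ are $p'$-fields, since purely inseparable extensions do not change the absolute Galois group. In all cases, using Lemma 3 in characteristic $p$, the field $\Omega'$ is dense in $M$ and $F^{\mathrm{perf}}/F$ is immediate.

By Zorn's lemma, extend $\bigcup f_n$ to a maximal embedding $g:D\to M$ with $D\subseteq F^{\mathrm{perf}}$. Then $D$ is perfect and henselian, and $F^{\mathrm{perf}}/D$ is immediate. We claim that $D=F^{\mathrm{perf}}$.

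Field embeddings of algebraic extensions of $D$ that extend $g$ preserve the valuation, because $D$ is henselian. So in case (P), Lemma 8 and maximality make $D$ relatively algebraically closed in $F^{\mathrm{perf}}$, and hence a $p'$-field. In both cases (R) and (P) we therefore have:

> $(*)$ If $n$ is the degree of a finite extension of $D$, then $n\ne0$ in $D$ and the interval $[0,v(n)]$ of $vD$ is finite.

Suppose that $x\in F^{\mathrm{perf}}\setminus D$. By immediacy, the set $\{v(x-a):a\in D\}\subseteq vD$ has no maximum. We show:

> $(**)$ For every $\alpha$ algebraic over $D$, there is $a\in D$ with $v(x-a)>v(x-\alpha)$.

If this fails for $\alpha$, then $v(x-\alpha)>v(x-a)$ for all $a\in D$, since there is no maximum. So $v(\alpha-a)=v(x-a)$ for all $a\in D$. By henselianity, the same equality holds for each of the $n$ conjugates of $\alpha$. Their mean $m\in D$ thus satisfies $v(m-a)\ge v(x-a)-v(n)$. It follows that
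$$v(x-a)\le v(x-m)+v(n)\qquad\text{for all }a\in D.$$
By $(*)$, only finitely many values $v(x-a)$ exceed $v(x-m)$. So there is a maximum after all, and this contradiction proves $(**)$. In particular, $x$ is transcendental over $D$.

To extend $g$, identify $D$ with $g(D)$, and identify their algebraic closures. The conditions
$$v(x'-a)\ge v(x-a)\qquad(a\in D)$$
describe a countable chain of balls in $M$. By density these balls have centres in $\Omega'$, so saturation gives a common point $x'\in\Omega'$.

Let $P\in D[X]$ be nonzero. By $(**)$, choose $a\in D$ with $v(x-a)>v(x-\alpha)$ for every root $\alpha$ of $P$. Then $v(x-\alpha)=v(a-\alpha)=v(x'-\alpha)$ for each root, so $v(P(x))=v(P(x'))$. Hence $x\mapsto x'$ extends $g$ to $D(x)$, contradicting maximality. This proves the claim.

On $Fv$ and $vF$, the embedding $g$ induces the partial elementary maps from Step 1. Their images are elementary substructures, because $F\preceq\Omega$. In characteristic $0$, it follows that $g(F)$ is admissible in $\Omega'=M$, and we are done.

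**Step 3: perturbation in characteristic $p$.** Extend a $p$-basis $C$ of $E$ to a $p$-basis $C\sqcup B$ of $F$. We seek a ring homomorphism $h:F\to\Omega'$ extending $f$ such that:

- $h(z)$ and $g(z)$ have the same value and the same residue, for all $z\in F$;
- the family $h(C\sqcup B)$ is $p$-independent in $\Omega'$.

Such an $h$ is good, and has admissible image by (F2), so it finishes the proof. The requirements form a type in countably many variables over a countable subset of $\Omega'$. It therefore suffices to satisfy those involving a given finite set $Z\subseteq F$.

By (F2), $E(Z)=E(t,y)$, where $t$ is a separating transcendence basis containing $B\cap Z$. Choose $0\ne d\in E[t]$ so that $A=E[t,1/d]$ contains the coefficients of the minimal polynomial $P$ of $y$, and $Z\subseteq A[y]\cong A[Y]/(P)$.

For any tuple $t'$ in $\Omega'$ close enough to $g(t)$, the assignment $t\mapsto t'$ extends $f$ to a homomorphism $h:A\to\Omega'$. The polynomial $P^h$ is then close to $P^g$, which has the simple root $g(y)$. By Hensel's lemma, in the form of continuity of simple roots, $P^h$ has a simple root $y'\in M$ close to $g(y)$. This root is both separable and purely inseparable over $\Omega'$, so $y'\in\Omega'$. Put $h(y)=y'$. If $t'$ is close enough to $g(t)$, then $v(h(z)-g(z))>v(g(z))$ for all nonzero $z\in Z$. This gives the first requirement.

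For the second, note that $f(C)$ is $p$-independent in $\Omega'$, because $E'$ is admissible. Choose the coordinates of $t'$ indexed by $B\cap Z$ one at a time. Each must avoid the subfield generated by $(\Omega')^p$, $f(C)$ and the earlier choices. This subfield is proper: either $\Omega'$ has a finite $p$-basis, of size $|C|+|B|$ because $F\equiv\Omega'$, or by saturation it has no countable $p$-basis.

A proper subfield of a nontrivially valued field contains no ball, since every element is a quotient of two elements of any ball around $0$. So its complement is dense in $\Omega'$, and hence in $M$. We can therefore make these choices as close to $g(t)$ as required. ∎

## 6. Sufficiency

**Proof of Theorem 2.** The hypotheses depend only on the theory. Replacing $K$ by an ultrapower of a countable elementary substructure, we may assume that $K$ is saturated and $|K|\le\mathfrak c$.

Suppose that $\varphi(x,y)$ has the independence property. We may take its variables in the field sort. By saturation, there are tuples $a(i)$ and $b_J$ in $K$, for $i\in\mathbb N$ and $J\subseteq\mathbb N$, such that $\varphi(a(i),b_J)$ holds exactly when $i\in J$. For an ultrafilter $\mathcal U$, let $a_{\mathcal U}$ be the class of $(a(i))_i$ in $K^{\mathcal U}$. Then
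$$K^{\mathcal U}\models\varphi(a_{\mathcal U},b_J)\iff J\in\mathcal U.\tag{2}$$

For each $\mathcal U$, choose a countable $(N,K_0)\preceq(K^{\mathcal U},K)$ containing $a_{\mathcal U}$, and an enumeration $z=(z_n)_{n\in\mathbb N}$ of $N$ beginning with $a_{\mathcal U}$. Record the four data
$$K_0,\qquad \operatorname{tp}(z/K_0),\qquad \operatorname{tp}(\operatorname{res}z/Kv),\qquad \operatorname{tp}(vz/vK).$$
The last two types are taken in the residue field with its predicates and in the value group, respectively.

Each datum has at most $\mathfrak c$ possible values. For the first two, this holds because $K_0$ is countable and $\mathfrak c^{\aleph_0}=\mathfrak c$. Each of the last two is finitely satisfiable in a countable subset of $Kv$ or $vK$, namely the set of entries of representing sequences. There are at most $\mathfrak c$ such subsets, so (F4) and (F5) give the bound.

There are $2^{\mathfrak c}$ ultrafilters, so two distinct ones $\mathcal U,\mathcal U'$ have the same data. Then $z\mapsto z'$ is an isomorphism of valued fields $f:N\to N'$ over $K_0$. Equality of the last two data gives partial elementary maps $\sigma$ on $Kv\cdot Nv$ and $\tau$ on $vK+vN$. They fix $Kv$ and $vK$, and they are induced by $f$ on $Nv$ and $vN$.

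Let $(e_j)$ be an orthogonal basis of $N/K_0$. By Lemma 6(1), both $(e_j)$ and $(f(e_j))$ are orthogonal over $K$. Hence $f$ extends $K$-linearly to a ring isomorphism $K[N]\to K[N']$, and
$$v\Big(\sum c_jf(e_j)\Big)=\min_j\big(v(c_j)+\tau(v(e_j))\big)=\tau\Big(v\Big(\sum c_je_j\Big)\Big)\qquad(c_j\in K).$$
So $f$ extends to an isomorphism of valued fields $KN\to KN'$.

By Lemma 6(2), this isomorphism induces $\sigma$ and $\tau$, so it is good. By Lemma 6(3), its domain and image are admissible. By Proposition 9, it is elementary. It fixes $K$ and sends $a_{\mathcal U}$ to $a_{\mathcal U'}$, so (2) gives $\mathcal U=\mathcal U'$, a contradiction. ∎

**Proof of sufficiency in Theorem 1.** Assume that $Kv$ is NIP. In case (a), there is nothing to prove if $v$ is trivial. Otherwise (R) holds, or (P) holds by Lemma 3, and Theorem 2 applies.

In case (b) put $w=v_p$, and in case (c) put $w=v_0$. The henselian field $(Kw,\bar v)$ is trivially valued or satisfies (P), by Lemma 3. So it is NIP. The henselian field $(K,w)$ satisfies (R). Apply Theorem 2 to it, with a predicate on $Kw$ for the valuation ring of $\bar v$. The resulting structure is NIP and defines the valuation ring of $v$. Hence $(K,v)$ is NIP. ∎
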